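# The classification of static electro-vacuum space-times with bounded redshift

Claude

*Autonomous unpublished manuscript*

**Abstract.** We remove the hypothesis of asymptotic flatness from the uniqueness theorem for static electro-vacuum black holes. It suffices that the orbit space be complete away from the horizons, and that the norm of the static Killing vector lie between two positive constants outside a compact set. Nothing is assumed about the topology, the number of ends, the volume growth, or the decay of the curvature and of the Maxwell field. The proof combines a Harnack inequality for the optical metric with a Gauss–Bonnet identity on the level sets of the sum of the lapse and the electric potential.

## 1 Introduction

The problem of listing the static black holes of Einstein–Maxwell theory goes back to Israel [17]. After work of Simon [27], Ruback [25], Masood-ul-Alam [19], Heusler [15] and Chruściel [11], it was solved by Chruściel and Tod [12], whose result reads informally:

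> A static electro-vacuum black hole with a simply connected, asymptotically flat exterior is a Reissner–Nordström or a standard Majumdar–Papapetrou black hole.

Asymptotic flatness prescribes both the topology at infinity and rates of decay for the fields. Later treatments, such as [8], weaken the fall-off conditions but retain an asymptotically Euclidean end. In vacuum the hypothesis is well understood, through the work of Anderson [3] and Reiris [22, 23]. That work rests on Anderson's universal curvature estimate and on the non-negativity of the Ricci tensor of a conformally rescaled orbit metric. Both fail when a Maxwell field is present, as the Melvin universe shows. Rocha de Farias [24] has recently obtained topological restrictions for electrostatic systems with mean-convex ends, and notes that little is known without asymptotic assumptions.

The purpose of this paper is to replace asymptotic flatness by a bound on the redshift between distant static observers. Where the Killing vector $X$ is timelike, write
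$$V=\sqrt{-g(X,X)},\qquad \gamma=g+V^{-2}X^\flat\otimes X^\flat$$
for the lapse and the orbit space metric. We prove:

**Theorem 1.1.** *Let $(M,g,F)$ be a smooth, oriented, four-dimensional static solution of the Einstein–Maxwell equations with Killing vector $X$. Let $\Sigma\subset M$ be a connected embedded spacelike hypersurface on which $X$ is timelike, and assume that:*

1. *The set $\partial\Sigma=\overline\Sigma\setminus\Sigma$ is a compact two-dimensional topological manifold, possibly empty, on which $g(X,X)=0$.*
2. *Every curve in $\Sigma$ of finite $\gamma$-length lies in a compact subset of $\overline\Sigma$.*
3. *There are a compact set $\mathcal K\subset\overline\Sigma$ and constants $V_\pm$ with $0<V_-\le V\le V_+<\infty$ on $\Sigma\setminus\mathcal K$.*

*If $\partial\Sigma$ is empty, then $F=0$ and $g$ is flat near $\Sigma$. Otherwise, up to a duality rotation of $F$:*

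*(i) For connected $\partial\Sigma$, the manifold $\Sigma$ is $\mathbb R^3$ with one ball removed, and it has a neighbourhood isometric to an open subset of a Reissner–Nordström space-time, possibly extreme.*

*(ii) For disconnected $\partial\Sigma$, the manifold $\Sigma$ is $\mathbb R^3$ with finitely many disjoint balls removed, all horizons are degenerate, and $\Sigma$ has a neighbourhood isometric to an open subset of a standard Majumdar–Papapetrou space-time.*

Theorem 1.1 of [12] gives (i) and (ii) when, in place of 2 and 3, $\Sigma$ is simply connected and $\overline\Sigma$ is the union of a compact set and an asymptotically flat end. Those hypotheses imply ours. The new content here is that simple connectedness and asymptotic flatness *follow* from 2 and 3; the theorem of [12] is then used in the last step.

Neither bound in 3 can be omitted. Ernst's black hole in a Melvin universe [13] satisfies every hypothesis except the upper bound. The exterior region of a Majumdar–Papapetrou metric with infinitely many centres receding to infinity satisfies every hypothesis except the lower bound. We do not classify the solutions obeying only one of the two bounds. The dimension also matters, as is seen by multiplying a time axis with a complete, non-flat, Ricci-flat four-manifold.

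We use the definitions of [11]. In particular the signature is $(-+++)$, and staticity means $X^\flat\wedge dX^\flat=0$ and $\mathcal L_XF=0$.

The proof runs as follows. The focusing of light rays gives a volume comparison for the optical metric $V^{-2}\gamma$, and from it a Harnack inequality. (For such comparisons see [9, 29], and for related functional inequalities [14].) By an observation of Ruback [25], the electric potential $\varphi$ and the function $V^2-\varphi^2$ are harmonic for this metric. This forces $V$ and $\varphi$ to have limits at infinity, and the curvature to decay. The main difficulty is then to exclude collapse at infinity. We do this on the level sets of $V+\varphi$, along which the tangential components of the relevant Ricci tensor vanish identically. This part is in the spirit of Israel's identities [17] and of the level set methods of [1, 20, 28], and it uses an alternative between spheres and surfaces of higher genus similar to that in [16].

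## 2 The asymptotic geometry of static electrovacuum orbit spaces

In this section $(\Sigma,\gamma)$ is a connected oriented three-manifold without boundary, carrying a positive function $V$ and a closed one-form $\alpha$ such that
$$\Delta_\gamma V=\frac{|\alpha|_\gamma^2}{V},\qquad \operatorname{div}_\gamma\frac{\alpha}{V}=0,\qquad \operatorname{Ric}_\gamma=\frac{\nabla dV}{V}+\frac{|\alpha|_\gamma^2\,\gamma-2\alpha\otimes\alpha}{V^2}.\tag{2.1}$$
These are the Einstein–Maxwell equations for $-V^2dt^2+\gamma$ and $\alpha\wedge dt$ on $\mathbb R\times\Sigma$. Set
$$\hat\gamma=V^{-2}\gamma,\qquad h=V^2\gamma,\qquad U=\log V,\qquad d\mu=V\,d\mathrm{vol}_\gamma .$$
In terms of $h$, equations (2.1) become
$$\Delta_hU=\frac{|\alpha|_h^2}{V^2},\qquad \operatorname{div}_h\frac{\alpha}{V^2}=0,\qquad \operatorname{Ric}_h=2\,dU\otimes dU-\frac{2\,\alpha\otimes\alpha}{V^2}.\tag{2.2}$$
Distances, balls, geodesics and the word *harmonic* always refer to the optical metric $\hat\gamma$. We fix $o\in\Sigma$ and write $r=d(o,\cdot)$. Constants $C$ may depend on the solution, but not on points or radii.

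**Proposition 2.1.** *Suppose that $\hat\gamma$ is complete, that $V$ is non-constant with $\sup V=1$, and that $V^{-1}(c)$ is compact (possibly empty) for some $c\in(0,1)$. Let $\Sigma_c=\{V\ge c\}$. Then:*

*(i) $H^1(\Sigma;\mathbb R)=0$, so that $\alpha=d\varphi$, and $\Sigma_c$ has exactly one end.*

*(ii) Along this end $V\to1$ and, after adding a constant, $\varphi\to0$.*

*(iii) The end has cubic volume growth, and on it the curvature of $h$ is $O(r^{-4})$.*

*(iv) The end is asymptotically flat, and $\Sigma$ is simply connected.*

Nothing is assumed about the region $\{V<c\}$ beyond the field equations and optical completeness. Note that $\Delta_hV\ge0$, so $V<1$ everywhere by the strong maximum principle. Where $V$ is bounded below, the three metrics are uniformly equivalent, and their volume measures are equivalent to $\mu$. We choose $R_0\ge1$ with $V^{-1}(c)\subset B(o,R_0)$.

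**Volume comparison.** Let $\sigma(t)$ be a unit speed minimising geodesic from a point $p$, and put
$$s(t)=\int_0^tV^2(\sigma(t'))\,dt'\le t .$$
Then $(t,\sigma(t))$ is a null geodesic with affine parameter $s$. In polar coordinates $(t,\theta)$ about $p$, let $J$ be the $\gamma$-area density of the distance spheres. This is the area density of the sections of a light cone. By the Raychaudhuri equation and the null energy condition, $\sqrt J$ is concave in $s$ up to the cut point. Since $J\sim V(p)^{-2}s^2$ as $s\to0$,
$$J/s^2\ \text{ is non-increasing, and at most }V(p)^{-2}.\tag{2.3}$$
In these coordinates $d\mu=J\,ds\,d\theta=j\,dt\,d\theta$, where $j=V^2J$, and $\Delta_ht=V^{-2}\partial_s\log J$. Hence
$$\mu(B(p,R))\le\frac{4\pi R^3}{3V(p)^2},\qquad \Delta_ht\le\frac{2}{sV^2}.\tag{2.4}$$
These inequalities also hold on every covering space of $\Sigma$.

Now let both end points of $\sigma$ lie in $\Sigma_c$. A maximal subarc on which $V<c$ has its ends in $B(o,R_0)$. It is therefore shorter than $2R_0$, and stays in $B(o,2R_0)$. So $V\ge c_1$ along $\sigma$, for a constant $c_1>0$ independent of $\sigma$. Thus $c_1^2t\le s\le t$, and (2.3) gives
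$$j(t',\theta)\ge c_1^6\,(t'/t)^2\,j(t,\theta),\qquad 0<t'\le t.\tag{2.5}$$
In other words, contraction by a factor $\lambda\in(0,1]$ along minimising geodesics towards a point $x\in\Sigma_c$ has $\mu$-Jacobian at least $c_1^6\lambda^3$ on $\Sigma_c$. In particular
$$\mu(B(x,\lambda R))\ge c_1^6\lambda^3\,\mu(B(x,R)\cap\Sigma_c).\tag{2.6}$$

The segment argument of Cheeger and Colding [10] now gives a Poincaré inequality. Let $B=B(x,\rho)$ and $2B=B(x,2\rho)\subset\{V>c\}$. For $y,z\in B$, let $\sigma_{yz}:[0,1]\to2B$ be a minimising geodesic between them. Then
$$|f(y)-f(z)|^2\le4\rho^2\int_0^1|df|_{\hat\gamma}^2(\sigma_{yz}(\lambda))\,d\lambda .$$
Integrate over $y$ and $z$. By symmetry it is enough to treat $\lambda\ge1/2$, and there the map $z\mapsto\sigma_{yz}(\lambda)$ has Jacobian at least $c_1^6/8$. With $f_B$ the mean of $f$ over $B$, we obtain
$$\int_B|f-f_B|^2d\mu\le C\rho^2\int_{2B}|df|^2_{\hat\gamma}\,d\mu .$$

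We use the theorem of Grigor'yan and Saloff-Coste in the local form given in [26]. It states that if volume doubling and this Poincaré inequality hold uniformly for all balls with $2B$ in a given open set, then the Harnack inequality holds uniformly on those balls. Therefore
$$\sup_Bf\le C\inf_Bf\quad\text{for every harmonic }f\ge0\text{ on }2B\subset\{V>c\}.\tag{2.7}$$

**Topology.** We first claim that
$$\mu(B(o,R)\cap\Sigma_c)\ \text{ is not }O(R^2)\text{ as }R\to\infty.\tag{2.8}$$
Otherwise the logarithmic cut-off functions $\eta$, equal to $1$ on $B(o,R)$ and to $0$ outside $B(o,R^2)$, would have energy $O(1/\log R)$ on $\Sigma_c$. Let $f=\max(V-c,0)$. Multiplying $\Delta_hV\ge0$ by $\eta^2f$ gives, in the metric $h$,
$$\int\eta^2|df|^2\le4\int_{\Sigma_c}|d\eta|^2\longrightarrow0 .$$
So $f$ is a non-zero constant and $V$ is constant, a contradiction.

Next we use a covering argument of Anderson [2]. Suppose that a deck transformation $\vartheta$ of the universal cover has infinite order, and let $\tilde o$ lie over $o$. Lift $B(o,R)$, minus the cut locus, along minimising geodesics from $\tilde o$. The translates of this lift by $\vartheta^k$, $0\le k\le R$, are disjoint and lie in $B(\tilde o,CR)$. By (2.4), $R\,\mu(B(o,R))\le CR^3$, contradicting (2.8). Hence $\pi_1(\Sigma)$ is a torsion group, and $H^1(\Sigma;\mathbb R)=0$.

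For $R\ge R_0$, each component of $\{r>R\}$ lies either in $\{V>c\}$ or in $\{V<c\}$. Only finitely many components meet the compact set $\{r=R+1\}$. Let $\Omega$ be a component of the first kind. We claim that
$$\mu(\Omega\cap B(o,T))\le CR^2T\quad\text{if there is }x\in\Sigma_c\setminus\Omega\text{ with }r(x)=T\ge4R.\tag{2.9}$$
Indeed, a minimising geodesic from $x$ to a point of $\Omega\cap B(o,T)$ has length $t\in[T-R,2T]$, and meets $\{r\le R\}$ at a parameter in $[T-R,T+R]$. For $t'\in[T-2R,T-R]$ it therefore lies in $\{r\le4R\}$, and $j(t,\theta)\le Cj(t',\theta)$ by (2.5). Average over $t'$, and integrate over $t$ and $\theta$. This bounds the left side of (2.9) by $C(T/R)\,\mu(\{r\le4R\})$, and (2.4) gives the claim.

By (2.8) there is an unbounded component of the first kind. If there were two or more, (2.9) would apply to each, and $\Sigma_c$ would have linear volume growth, against (2.8). So there is exactly one, which we call $\Omega_R$. The sets $\Omega_R$ decrease with $R$, and $\Sigma_c\setminus\Omega_R$ is compact. This proves (i). From now on, "at infinity" means as $r\to\infty$ within $\Sigma_c$.

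**Limits at infinity.** Let $R\ge2R_0$. The sets $\overline{\Omega_R}$ and $\Sigma\setminus\Omega_R$ are connected. Their open $R/10$-neighbourhoods cover $\Sigma$, and intersect in the $R/10$-neighbourhood of $\partial\Omega_R$. As $H^1(\Sigma;\mathbb R)=0$, the Mayer–Vietoris sequence shows that this last neighbourhood is connected.

Take a maximal $R/10$-separated subset $\{x_i\}$ of $\partial\Omega_R$. The balls $B(x_i,R/20)$ are disjoint, and by (2.6) each contains a fixed fraction of the measure of $B(o,2R)\cap\Sigma_c$. Their number is thus bounded independently of $R$. The balls $B(x_i,R/5)$ cover the neighbourhood above, so their union is connected, and their doubles lie in $\Omega_{R/2}$. Applying (2.7) along chains of these balls, we find
$$\max_{\partial\Omega_R}f\le C\min_{\partial\Omega_R}f\quad\text{for every harmonic }f\ge0\text{ on }\Omega_{R/2}.\tag{2.10}$$
This has the following classical consequence.

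**Lemma 2.2.** *Let $f$ and $f_0>0$ be harmonic near infinity, with $f/f_0$ bounded below. Then $f/f_0$ has a limit in $(-\infty,+\infty]$.*

*Proof.* We may assume that $\ell=\liminf f/f_0$ is finite. For $\epsilon>0$, the function $G=f/f_0-\ell+\epsilon$ is near infinity a quotient of positive harmonic functions. It therefore obeys the maximum and minimum principles, and also (2.10) with a constant independent of $\epsilon$. Since $\liminf G=\epsilon$, the minimum principle gives $R_k\to\infty$ with $\min_{\partial\Omega_{R_k}}G\le2\epsilon$. Then $G\le C\epsilon$ on each $\partial\Omega_{R_k}$, hence between these sets. So $\limsup G\le C\epsilon$, and we let $\epsilon\to0$. ∎

We have $\Delta_{\hat\gamma}=V^3\operatorname{div}_\gamma(V^{-1}\nabla\,\cdot\,)$. By (2.1), both $\varphi$ and
$$w=1+\varphi^2-V^2>0$$
are harmonic, for any choice of the additive constant in $\varphi$. By the lemma, $w$ has a limit.

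Suppose that this limit is infinite. Then $|\varphi|\to\infty$, and since $\Omega_R$ is connected we may assume $\varphi\to+\infty$. For every $\epsilon>0$ the harmonic function $\varphi-\epsilon w$ tends to $-\infty$, so on $\Omega_{R_0}$ it is at most $\max_{\partial\Omega_{R_0}}\varphi$. Letting $\epsilon\to0$ bounds $\varphi$, a contradiction.

Hence $w$ and $\varphi$ are bounded on $\Sigma_c$. By the lemma $\varphi$ has a limit, and we normalise it to be zero. Then $V$ has a limit too. This limit is $1$, because $\sup V=1$ is not attained. This proves (ii).

With this normalisation $w\to0$, and the maximum principle gives $|\varphi|\le Cw$ on $\Omega_{R_0}$. By the lemma, $\varphi/w$ has a finite limit $\ell$. Changing the sign of $\varphi$ if necessary, we assume $\ell\le0$. Put
$$u=V+\varphi,\qquad v=V-\varphi .$$
Since $1-V=(w-\varphi^2)/(1+V)$, we have $(1-u)/w\to\frac12-\ell>0$. So there is $R_1\ge R_0$ such that
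$$C^{-1}w\le1-u\le Cw,\qquad |U|+|\varphi|\le Cw\qquad\text{on }\overline{\Omega_{R_1}}.\tag{2.11}$$

**A gradient estimate.** For the rest of this section, norms, differential operators and curvatures are those of $h$. Let $e=|dU|^2+|d\varphi|^2$. We show that near infinity
$$\sqrt e\le Cw/r.\tag{2.12}$$
Fix a distant point $x\in\Sigma_c$, and set $\rho=r(x)/4$. By (2.7) and (2.11), on $B(x,\rho)$ we have $\psi:=U^2+\varphi^2\le\epsilon^2$, where $\epsilon=Cw(x)$ is small. By (2.2),
$$\Delta U=V^{-2}|d\varphi|^2,\qquad\Delta\varphi=2\langle dU,d\varphi\rangle,\qquad|\operatorname{Ric}|\le Ce .$$
In Bochner's formula for $e$, the terms linear in the Hessians of $U$ and $\varphi$ are absorbed by their squares. Thus on this ball
$$\Delta e\ge-Ce^2,\qquad\Delta\psi\ge e,\qquad|d\psi|^2\le4\epsilon^2e .$$

Let $\eta=1-d(x,\cdot)^2/\rho^2$. By (2.4), $|d\eta|^2-\eta\Delta\eta\le C\rho^{-2}$. Consider a positive maximum of $\eta^2e\exp(\psi/16\epsilon^2)$ on the ball. If it lies on the cut locus we use Calabi's trick, moving the centre slightly along a minimising geodesic. At the maximum the first derivative condition gives
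$$|d\log e|^2\le8|d\log\eta|^2+\frac{e}{32\epsilon^2},$$
and the second derivative condition then gives
$$0\ge\frac{2\Delta\eta}{\eta}-\frac{10|d\eta|^2}{\eta^2}+\Big(\frac1{32\epsilon^2}-C\Big)e .$$
For small $\epsilon$ it follows that $\eta^2e\le C\epsilon^2\rho^{-2}$ there. The exponential factor lies between $1$ and $2$, so $e(x)\le C\epsilon^2\rho^{-2}$, which is (2.12).

**The level sets of $u$.** Equations (2.2) imply
$$\Delta u=\frac{|du|^2}{V},\qquad\Delta v=\frac{|dv|^2}{V},\qquad\operatorname{Ric}=\frac{du\otimes dv+dv\otimes du}{V^2}.\tag{2.13}$$
For $\max_{\partial\Omega_{R_1}}u<\tau<1$, let $S_\tau=\{u=\tau\}\cap\Omega_{R_1}$. By (2.11) these sets are compact and non-empty, and they recede to infinity as $\tau\to1$.

Write $q=|du|$. Where $q\ne0$, let $\nu=\nabla u/q$, and let $A$, $H=\operatorname{div}\nu$ and $K$ be the second fundamental form, mean curvature and Gauss curvature of the level sets. For regular values $\tau$ define
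$$\Phi=\int_{S_\tau}q,\qquad W=\int_{S_\tau}q^2,\qquad Z=-\int_{S_\tau}qH .$$
Our goal is the lower bound
$$W(\tau)\ge(1-\tau)^2/9\qquad\text{for }\tau\text{ close to }1.\tag{2.14}$$

The first equation in (2.13) reads $\partial_\nu q=q^2/V-qH$. Apply the divergence theorem and the coarea formula to $\nabla u$ and to $q\nabla u$. This shows that $\Phi$ and $W$ extend to locally absolutely continuous functions of $\tau$, with
$$0\le\Phi'\le\Phi/c,\qquad W'=Z+2\int_{S_\tau}\frac{q^2}{V}=Z+O(W).\tag{2.15}$$
So $\Phi$ is bounded as $\tau\to1$. By (2.12) and (2.13),
$$W\to0,\qquad\varepsilon(\tau):=\int_{S_\tau}|\operatorname{Ric}(\nu,\nu)|\le C\,\Phi\sup_{S_\tau}|dv|\to0 .$$
By Hopf's lemma every $S_\tau$ contains a point where $q\neq0$. Hence $W$ is locally bounded away from zero.

The quantity $Z$ is the flux of the vector field $\nabla q-q\nabla u/V$. Let $\nabla^T$ denote the tangential gradient. Bochner's formula, together with $|\nabla^2u|^2-|\nabla q|^2=q^2|A|^2+|\nabla^Tq|^2$, gives
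$$\frac{\Delta q}{q}=|A|^2+|\nabla^T\log q|^2+\operatorname{Ric}(\nu,\nu)+\frac{2\partial_\nu q}{V}-\frac{q\,\partial_\nu V}{V^2}.$$
We also have
$$\frac1q\operatorname{div}\frac{q\nabla u}{V}=\frac{\partial_\nu q}{V}+\frac{q^2}{V^2}-\frac{q\,\partial_\nu V}{V^2}.$$
On subtracting, the terms containing $\partial_\nu V$ cancel:
$$\operatorname{div}\Big(\nabla q-\frac{q\nabla u}{V}\Big)=q\Big(|A|^2+|\nabla^T\log q|^2+\operatorname{Ric}(\nu,\nu)-\frac{qH}{V}\Big).\tag{2.16}$$

To integrate (2.16) across critical points, replace $q$ by $q_\delta=(q^2+\delta)^{1/2}$ in the vector field. The divergence then contains the term $(|\nabla^2u|^2-|\nabla q_\delta|^2)/q_\delta$, which is non-negative everywhere. All other terms are locally bounded uniformly in $\delta$, and vanish where $q=0$. Let $\delta\to0$, and use Fatou's lemma and Sard's theorem. For regular values $\tau_1<\tau_2$ we obtain
$$Z(\tau_2)-Z(\tau_1)\ge\int_{\tau_1}^{\tau_2}\Big(I-\frac{Y\sqrt W}{c}\Big)d\tau,\tag{2.17}$$
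where
$$I=\int_{S_\tau}\big(|A|^2+\operatorname{Ric}(\nu,\nu)\big),\qquad Y=\Big(\int_{S_\tau}H^2\Big)^{1/2}\ge\frac{|Z|}{\sqrt W}.$$

We now use the special form of the Ricci tensor. By (2.13) it vanishes on pairs of vectors tangent to $S_\tau$, so the scalar curvature equals $\operatorname{Ric}(\nu,\nu)$. The Gauss equation becomes $|A|^2+\operatorname{Ric}(\nu,\nu)=H^2-2K$. For each component $S$ of a regular level set, it follows that
$$\int_SH^2-4\pi\chi(S)=\int_S\big(|A|^2+\operatorname{Ric}(\nu,\nu)\big)\ge\frac12\int_SH^2-\varepsilon(\tau).\tag{2.18}$$
In particular, a spherical component has $\int_SH^2\ge16\pi-2\varepsilon(\tau)$. For $\tau$ close to $1$ there are thus two cases.

- If $Y^2\le15\pi$, no component is a sphere. All components are orientable, so (2.18) gives $I\ge Y^2$. The integrand in (2.17) is then at least $Z^2/W-|Z|/c-W/(4c^2)$.
- If $Y^2>15\pi$, we use $I\ge Y^2/2-\varepsilon(\tau)$. As $\varepsilon$ and $W$ tend to zero, the integrand is at least $7\pi$.

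Hence $Z$ agrees almost everywhere with a function of locally bounded variation, and in the sense of measures
$$Z'\ge\min\Big\{\frac{Z^2}{W}-C(|Z|+W),\ 7\pi\Big\}.\tag{2.19}$$

Put $\zeta=-Z/\sqrt W$ and $m=-Z/W$. The singular parts of their derivatives are non-positive, so neither function jumps upwards. Where $0\le\zeta\le2$, the minimum in (2.19) is its first entry, and (2.15) gives
$$\zeta'\le-\frac{\zeta^2}{2\sqrt W}+C(\zeta+\sqrt W)\le C,\qquad m'\le C(1+m).\tag{2.20}$$
Suppose that $\zeta(\tau_1)\le1$ at a regular value $\tau_1$ so close to $1$ that $C(1-\tau_1)<1$. The first inequality shows that $\zeta\le2$ on $[\tau_1,1)$. The second then applies wherever $m>0$, and shows that $m$ is bounded above on $[\tau_1,1)$. So $(\log W)'=-m+O(1)$ is bounded below, which contradicts $W\to0$.

Therefore $\zeta>1$ at all regular values close to $1$. There
$$(\sqrt W)'=-\zeta/2+O(\sqrt W)\le-1/3,$$
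and integration from $\tau$ to $1$ yields (2.14).

**Decay and volume growth.** By (2.11) and (2.12),
$$W\le\Phi\sup_{S_\tau}q\le\frac{C(1-\tau)}{\min_{S_\tau}r}.$$
Comparison with (2.14) gives $\min_{S_\tau}r\le C/(1-\tau)$ for regular $\tau$ close to $1$.

For large $R$ let $\delta=\min_{\partial\Omega_R}(1-u)$. By the maximum principle, $u\le1-\delta$ on $\Omega_{R_1}\setminus\Omega_R$. A regular level set with $\delta/2<1-\tau<\delta$ therefore lies in $\Omega_R$, where $r>R$. Hence $\delta\le C/R$. Using (2.10), (2.11), the maximum principle for $w$, and (2.12), we conclude that
$$w\le C/R,\qquad q\le C/R^2\qquad\text{on }\Omega_R.\tag{2.21}$$

Fix a regular value $\tau_1$. Let $\eta=\min\{1,(r-R)/R\}$ on $\Omega_R$, and $\eta=0$ elsewhere. For large $R$, integrate $(1-\eta)\Delta u\ge0$ over $\{u>\tau_1\}\cap\Omega_{R_1}$. This gives
$$0<\Phi(\tau_1)\le\int\langle d\eta,du\rangle\le CR^{-3}\,\mu(\Omega_R\cap B(o,2R)),\tag{2.22}$$
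so the volume growth is cubic.

Now let $x\in\Sigma_c$ with $r(x)=T$ large. Suppose that $x\notin\Omega_R$ for some $R\in[R_0,T/4]$. Then (2.22) and (2.9) give
$$T^3\le C\mu(\Omega_{T/2}\cap B(o,T))\le C\mu(\Omega_R\cap B(o,T))\le CR^2T .$$
Thus $x\in\Omega_{T/C}$ for a fixed constant $C$. By (2.21) and (2.12),
$$|U|+|\varphi|\le Cr^{-1},\qquad|dU|+|d\varphi|\le Cr^{-2}.\tag{2.23}$$
In dimension three the Ricci tensor determines the curvature, which is therefore $O(r^{-4})$. This proves (iii).

**Coordinates at infinity.** We use the following theorem of Bando, Kasue and Nakajima [5]. Suppose that a complete one-ended Riemannian $n$-manifold, $n\ge3$, has curvature $O(r^{-2-\epsilon})$ for some $\epsilon>0$, and volume growth at least a constant times $R^n$. Then its end is diffeomorphic to $(\mathbb R^n\setminus\text{ball})/\Gamma$, where $\Gamma\subset O(n)$ is finite and acts freely on the sphere. In the resulting coordinates, the metric differs from the Euclidean one by a negative power of $|x|$, in the scale-invariant $C^{1,\beta}$ sense.

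Apply this to the region outside a regular $S_\tau$, with its boundary filled in by handlebodies and $h$ extended smoothly. For $n=3$ we have $\Gamma\subset\{\pm1\}$, and orientability makes $\Gamma$ trivial. Pass to harmonic coordinates for $h$ at infinity [6]. In these coordinates (2.2) is an elliptic system whose sources are quadratic in first derivatives. The usual bootstrap, together with (2.23), gives
$$\gamma_{ij}-\delta_{ij}=O_k(|x|^{-a}),\qquad V-1=O_k(|x|^{-1}),\qquad\varphi=O_k(|x|^{-1})\tag{2.24}$$
for all $k$ and all $a<1$. Here $O_k$ includes the corresponding decay of $k$ derivatives.

Finally, the end is simply connected, so it lifts to $|\pi_1(\Sigma)|$ disjoint copies in the universal cover. Choose a point $p$ of the cover with $V(p)^2>1/2$. By (2.24), each copy contributes $(4\pi/3+o(1))R^3$ to $\mu(B(p,R))$. By (2.4) there is only one copy. This proves (iv). ∎

## 3 Proof of Theorem 1.1

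We first remove the magnetic field, as in [11, Lemma 3.2]. The one-forms $\alpha=i_XF$ and $\beta=i_X{*F}$ are closed, and on $\Sigma$ both satisfy the second equation of (2.1). Staticity makes the Poynting vector vanish, so $\alpha\wedge\beta=0$. On an open set where $\alpha\ne0$, write $\beta=\lambda\alpha$. Then $d\lambda\wedge\alpha=0$ and $\langle d\lambda,\alpha\rangle_\gamma=0$, so $\lambda$ is locally constant. A duality rotation thus makes $\beta$ vanish on an open set. Unique continuation [4], applied to its local potentials, gives $\beta\equiv0$. If $\alpha\equiv0$ we simply exchange the two forms. So $(\Sigma,\gamma,V,\alpha)$ satisfies (2.1).

We next check that $\hat\gamma$ is complete. Enlarge $\mathcal K$ so that it contains $\partial\Sigma$. For a static Killing vector,
$$|d\log V|_{\hat\gamma}^2=|dV|^2_\gamma=-\tfrac12\nabla_\mu X_\nu\nabla^\mu X^\nu .$$
The right-hand side is smooth on $M$, hence bounded on $\mathcal K$. Together with hypothesis 3, this shows that $V$ is bounded away from zero along any curve of finite optical length. Since $V$ is bounded above, such a curve also has finite $\gamma$-length. By hypotheses 1 and 2 it lies in a compact subset of $\Sigma$, as required.

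If $V$ is constant, then $\partial\Sigma$ is empty, and (2.1) gives $\alpha=0$ and $\operatorname{Ric}_\gamma=0$. The space-time is then flat near $\Sigma$.

Suppose that $V$ is not constant, and rescale $X$ so that $\sup V=1$. For $0<c<\min(V_-,1)$, the set $\{V\le c\}\cup\partial\Sigma$ is a closed subset of $\mathcal K$. In particular $V^{-1}(c)$ is compact, and Proposition 2.1 applies. Hence $\Sigma$ is simply connected, and $\overline\Sigma$ is the union of a compact set and an end on which (2.24) holds.

In this case $\partial\Sigma$ cannot be empty. Otherwise $u$ and $v$ would tend to $1$ at the only end of $\Sigma$. The maximum and minimum principles for (2.13) would give $u\equiv v\equiv1$, and $V$ would be constant.

One point remains before [12] can be used: (2.24) concerns the orbit space, and the hypersurface $\Sigma$ itself may be badly tilted at infinity. The pull-back of $X^\flat/g(X,X)$ to $\Sigma$ is closed, hence equal to $dT$ for a function $T$. A neighbourhood of $\Sigma$ in $M$ is then isometric to a neighbourhood of the graph $t=T$ in
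$$(\mathbb R\times\Sigma,\ -V^2dt^2+\gamma).\tag{3.1}$$
A graph is spacelike exactly when its optical gradient has length less than one.

Fix a large $b$. On $\{|x|\ge b\}$ choose a function $f\ge0$ which vanishes for large $|x|$, satisfies $|df|_{\hat\gamma}\le1/2$, and exceeds $|T|$ for $b\le|x|\le b+2$. There replace $T$ by
$$\max\{-f,\min\{T,f\}\}.$$
On compact sets the gradient of this function is bounded by a constant less than one. It can therefore be smoothed to a function $T'$ with spacelike graph, equal to $T$ for $|x|\le b+1$ and to zero near infinity.

Take a thin neighbourhood in $M$ of the part of $\overline\Sigma$ inside $|x|=b+1$, and a thin neighbourhood in (3.1) of the graph of $T'$ over $\{|x|>b\}$. Glue them along their common collar. The result is a static electro-vacuum space-time containing a simply connected spacelike hypersurface $\Sigma'$, with the same boundary and the same orbit space data as $\Sigma$. By (2.24), the closure of $\Sigma'$ is the union of a compact set and a time-symmetric end that is asymptotically flat in the sense of [11, 12].

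Theorem 1.1 of [12] now gives conclusions (i) and (ii) for $\Sigma'$. Its proof identifies $X$ with the static Killing vector of the model space-time. We thus obtain a local isometry from $(\Sigma,\hat\gamma)$ to the optical orbit space of the model, preserving $V$. This map is a covering because $\hat\gamma$ is complete, and it is bijective because the model orbit space is simply connected. So (3.1) is the exterior region of the model. Since a neighbourhood of $\Sigma$ in $M$ embeds isometrically in (3.1), conclusions (i) and (ii) hold for $\Sigma$. ∎

## References

[1] V. Agostiniani, L. Mazzieri, F. Oronzio, *A Green's function proof of the positive mass theorem*, Commun. Math. Phys. 405 (2024).

[2] M. T. Anderson, *On the topology of complete manifolds of non-negative Ricci curvature*, Topology 29 (1990), 41–55.

[3] M. T. Anderson, *On the structure of solutions to the static vacuum Einstein equations*, Ann. Henri Poincaré 1 (2000), 995–1042.

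[4] N. Aronszajn, *A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order*, J. Math. Pures Appl. 36 (1957), 235–249.

[5] S. Bando, A. Kasue, H. Nakajima, *On a construction of coordinates at infinity on manifolds with fast curvature decay and maximal volume growth*, Invent. Math. 97 (1989), 313–349.

[6] R. Bartnik, *The mass of an asymptotically flat manifold*, Comm. Pure Appl. Math. 39 (1986), 661–693.

[7] L. Saloff-Coste, *A note on Poincaré, Sobolev, and Harnack inequalities*, Internat. Math. Res. Notices (1992), 27–38.

[8] S. Borghini, C. Cederbaum, A. Cogo, *Black hole and equipotential photon surface uniqueness in 4-dimensional asymptotically flat electrostatic electro-vacuum spacetimes*, arXiv:2401.05253.

[9] S. Borghini, M. Fogagnolo, *Comparison geometry for substatic manifolds and a weighted isoperimetric inequality*, arXiv:2307.14618.

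[10] J. Cheeger, T. H. Colding, *Lower bounds on Ricci curvature and the almost rigidity of warped products*, Ann. of Math. 144 (1996), 189–237.

[11] P. T. Chruściel, *Towards a classification of static electro-vacuum space-times containing an asymptotically flat spacelike hypersurface with compact interior*, Class. Quantum Grav. 16 (1999), 689–704.

[12] P. T. Chruściel, P. Tod, *The classification of static electro-vacuum space-times containing an asymptotically flat spacelike hypersurface with compact interior*, Commun. Math. Phys. 271 (2007), 577–589.

[13] F. J. Ernst, *Black holes in a magnetic universe*, J. Math. Phys. 17 (1976), 54–56.

[14] Y. Fujitani, *Analysis of harmonic functions under lower bounds of N-weighted Ricci curvature with ε-range*, arXiv:2303.14607.

[15] M. Heusler, *On the uniqueness of the Papapetrou–Majumdar metric*, Class. Quantum Grav. 14 (1997), L129–L134.

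[16] G. Huisken, T. Koerber, *Inverse mean curvature flow and Ricci-pinched three-manifolds*, J. Reine Angew. Math. 814 (2024).

[17] W. Israel, *Event horizons in static electrovac space-times*, Commun. Math. Phys. 8 (1968), 245–260.

[18] A. Grigor'yan, *The heat equation on noncompact Riemannian manifolds*, Math. USSR-Sb. 72 (1992), 47–77.

[19] A. K. M. Masood-ul-Alam, *Uniqueness proof of static charged black holes revisited*, Class. Quantum Grav. 9 (1992), L53–L55.

[20] O. Munteanu, J. Wang, *Comparison theorems for 3D manifolds with scalar curvature bound*, Int. Math. Res. Not. (2023).

[21] M. Reiris, *The asymptotic of static isolated systems and a generalised uniqueness for Schwarzschild*, arXiv:1501.01180.

[22] M. Reiris, *Stationary solutions and asymptotic flatness I, II*, arXiv:1002.1172 and arXiv:1310.0339; see also [21].

[23] M. Reiris, *A classification theorem for static vacuum black holes, Parts I and II*, Pure Appl. Math. Q. 14 (2018).

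[24] R. Rocha de Farias, *Area-minimizing surfaces and the rigidity of three-dimensional electrostatic systems*, arXiv:2611.32478.

[25] P. Ruback, *A new uniqueness theorem for charged black holes*, Class. Quantum Grav. 5 (1988), L155–L159.

[26] K.-T. Sturm, *Analysis on local Dirichlet spaces III. The parabolic Harnack inequality*, J. Math. Pures Appl. 75 (1996), 273–297, Theorem 3.5; for the original results see [7, 18].

[27] W. Simon, *A simple proof of the generalized electrostatic Israel theorem*, Gen. Rel. Grav. 17 (1985), 761–768.

[28] D. Stern, *Scalar curvature and harmonic maps to $S^1$*, J. Differential Geom. 122 (2022), 259–269.

[29] W. Wylie, D. Yeroshkin, *On the geometry of Riemannian manifolds with density*, arXiv:1602.08000.
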